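# Exact Stability Boundaries for Ising and Bloch Fronts in a Bistable Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

## Abstract

Planar fronts of the bistable FitzHugh-Nagumo system undergo a Nonequilibrium Ising-Bloch (NIB) bifurcation and a transverse instability. The thresholds found by Hagberg and Meron rest on a formal long-wave calculation that assumes both a thin interface and weak coupling. We prove, under either assumption alone, that a single function determines the front speeds and gives a necessary and sufficient condition for stability at all transverse wavenumbers. No oscillatory or short-wave instability comes first. For weak coupling we show that there are at most three fronts with a single interface, whatever the time-scale and diffusion ratios. For the stationary front we remove both assumptions. Its transverse instability boundary is then exactly a straight line, which meets the NIB line exactly at equal diffusivities.

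# 1 Introduction

Bistable chemical media form labyrinths, dividing spots and disordered spirals. Hagberg and Meron [1] traced these patterns to two instabilities of a planar front. In the NIB bifurcation a stationary Ising front gives way to two Bloch fronts that move in opposite directions. In the transverse instability a flat front buckles.

Their model is

$$u_t=u-u^3-v+\nabla^2u,\qquad v_t=\epsilon(u-a_1v-a_0)+\delta\nabla^2v, \tag{1.1}$$

with $\epsilon,\delta,a_1>0$. It has a uniform state on each branch of the cubic nullcline when $(1+\sqrt3|a_0|)/a_1<2/3$. Assuming both $\epsilon/\delta\ll1$ and $|v|\ll1$, they obtained the speed relation

$$c=\frac{3c}{\sqrt2q^2\sqrt{c^2+4\epsilon\delta q^2}}+\frac{3a_0}{\sqrt2q^2},\qquad q^2=a_1+\tfrac12 . \tag{1.2}$$

For $a_0=0$ they placed the NIB bifurcation and the transverse instabilities of the Ising and Bloch fronts where $\epsilon\delta$, $\epsilon/\delta$ and $\epsilon\delta^2$, respectively, equal $9/(8q^6)$.

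Rigorous singular perturbation theory gives existence and one-dimensional stability [2, 3], and instability in wide channels [4, 5]. General transverse criteria concern long waves only [6]. Nonlinear stability in the plane requires control of all wavenumbers, which has been taken as a hypothesis [7].

We attach to each front a number $g$, the slope of an exact speed relation, and prove that the front is stable at all wavenumbers if and only if

$$g\le1\quad\text{and}\quad \delta g\le1. \tag{1.3}$$

Sections 2 and 3 establish this whenever $\min(1/a_1,\epsilon/\delta)$ is small, uniformly in the remaining parameters (Theorem 1). They also give the Bloch threshold for the full cubic nullcline in closed form. Section 4 counts the fronts for weak coupling in the whole $\epsilon$-$\delta$ quadrant (Theorem 2). Section 5 treats the Ising front with no small parameter (Theorem 3). Section 6 relates the results to earlier work.

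# 2 Planar Fronts

Put $f(u)=u-u^3$ and

$$\gamma=1/a_1,\quad b=a_0/a_1,\quad r=\epsilon a_1,\quad m=\delta/r,\quad v=\gamma V-b .$$

The stable uniform states are $u=V=u_\pm$, with $\pm u_\pm>1/\sqrt3$. A front of speed $c$ joining $u_+$ at $-\infty$ to $u_-$ at $+\infty$ solves

$$u''+cu'+f(u)+b-\gamma V=0,\qquad mV''+sV'+u-V=0, \tag{2.1}$$

with $s=c/r$. We first treat $s$ as an independent parameter.

We call such a connection *simple* if $u'<0$ wherever $|u|\le1/\sqrt3$. It then has a single interface, which we fix by $u(0)=0$. Changing the signs of $x,u,V,b,c,s$ preserves (2.1), so in estimates we take $s\ge0$.

In Sections 2 and 3 we assume

$$\gamma+\sqrt3|b|\le\beta<2/3,\qquad \frac{\gamma}{\max(1,m)}=\min\Big(\frac1{a_1},\frac\epsilon\delta\Big)\le\eta . \tag{2.2}$$

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\beta$. To prove a statement for small $\eta$, it suffices to prove it along a subsequence of any sequence of solutions with $\eta\to0$. Limits and $o(1)$ refer to such subsequences.

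## 2.1 The inhibitor field

Let $K_z=(1+z-s\partial-m\partial^2)^{-1}$ and $K=K_0$, so that $V=Ku$. Set

$$\ell=\sqrt{s^2+4m},\qquad \ell_\pm=(\ell\pm|s|)/2,\qquad \sigma=1+\ell .$$

Then $\ell_+\ell_-=m$ and $\gamma/\sigma\le\sqrt\eta$. We have $K^j\psi(x)=\int\Gamma_j(y)\psi(x+y)\,dy$, with the probability densities

$$\Gamma_1=\frac1\ell e^{(sy-\ell|y|)/2m},\quad \Gamma_2=\frac{\Gamma_1}\ell\Big(|y|+\frac{2m}\ell\Big),\quad \Gamma_3=\frac{\Gamma_1}{\ell^2}\Big(\frac{y^2}2+\frac{3m|y|}\ell+\frac{6m^2}{\ell^2}\Big). \tag{2.3}$$

To obtain estimates uniform in $s$ and $m$ we use the space $Y=L^1(e^{\alpha x}dx)$. Here $\alpha=\alpha_0/(1+\ell_-)$, and $\alpha_0\le1/4$ is fixed in Section 2.3. Define

$$\omega=(1+\alpha\ell_+)(1-\alpha\ell_-)\asymp\frac\sigma{1+\ell_-},\qquad h=\frac1{\sigma\omega}.$$

Conjugation by $e^{\alpha x}$ turns $K_z^{-1}$ into $\omega+z-\tilde s\partial-m\partial^2$, where $\tilde s^2+4m\omega=\ell^2$. Writing its inverse as the Laplace transform of a drifting heat kernel gives, for $\operatorname{Re}z\ge-\omega/2$,

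$$\|K_z\|_Y\le\frac2\omega,\qquad \sup|e^{\alpha x}K_z\psi|\le\frac{\sqrt2}\ell\|\psi\|_Y,\qquad \|\partial K_z\|_Y\lesssim\frac1{\sqrt{m\omega}}+\frac\alpha\omega . \tag{2.4}$$

We also need

$$\int_{-4}^4\Gamma_2\,dy\gtrsim h. \tag{2.5}$$

For $\ell\ge1$ this follows from $\Gamma_2\ge e^{-2}(y+\ell_-)/\ell^2$ on $[0,1]$. For $\ell\le1$ it follows from $\int|y|\Gamma_2\le2$.

## 2.2 Front structure

The maximum principle gives $|u|,|V|\le2$. It follows that $|u'|\lesssim1/(1+|c|)$, and then from (2.3) that $|v'|\lesssim\gamma/\sigma$.

On a half-line where $\pm u\ge1/\sqrt3$, put $y_1=u-u_\pm$ and $y_2=V-u_\pm$. Equations (2.1) give

$$\begin{aligned}\Lambda&:=y_1y_1'+\tfrac12cy_1^2+\gamma\big(my_2y_2'+\tfrac12sy_2^2\big),\\ \Lambda'&=y_1'^2+(u^2+uu_\pm+u_\pm^2-1)y_1^2+\gamma(my_2'^2+y_2^2).\end{aligned} \tag{2.6}$$

The coefficient of $y_1^2$ in $\Lambda'$ has a positive lower bound. Hence $|\Lambda|$ is at most a constant times $\Lambda'$. Every bounded solution therefore converges exponentially on the half-line, uniformly for fixed $s,m$ and bounded $c$. On a right half-line, $\Lambda\le0$.

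*Simple solutions with $cs\ge0$ have bounded speed.* Let $c$ be large and positive. If $V$ has a minimum below $u_-$, then $y_1\le y_2<0$ and $y_2'=0$ there, and $\Lambda\le0$ gives $|y_1|\lesssim c^{-2}$. Thus $v\ge f(u_-)-O(c^{-2})$ everywhere. At the point $x$ where $u=-1/\sqrt3$ we obtain

$$cu'(x)=c\int_{-\infty}^xe^{-c(x-x')}(v-f(u))\,dx'\ge f(u_-)-f(-1/\sqrt3)-O(c^{-2})>0,$$

a contradiction. We fix a bound $c_*>2$ and from now on consider simple solutions with $|c|\le c_*$.

As $\eta\to0$, translates of $u$ converge locally in $C^2$ to bounded solutions of

$$U''+cU'+f(U)=\bar v,\qquad \bar v\ \text{constant}. \tag{2.7}$$

Suppose that $\max v$ has a limit $\bar v>f(u_+)$. At the maximum, $u\ge V>u_+$. The limit centered there has $\sup U\ge u_+$ and $f(\sup U)\ge\bar v$, which is impossible because $f$ decreases beyond $u_+$. Minima are treated in the same way, so

$$f(u_-)-o(1)\le v\le f(u_+)+o(1).$$

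There is therefore a constant $u_*$, with $1/\sqrt3<u_*<|u_\pm|$, such that $|f(u)|>\sup|v|$ for $1/\sqrt3\le|u|\le u_*$. A critical point of $u$ with value in $(1/\sqrt3,u_*]$ must be a strict maximum. It would be preceded by a minimum in the same range, so no such point exists. The negative range is similar. Hence $u'<0$ wherever $|u|\le u_*$.

Take limits centered at the two points where $u=\pm1/\sqrt3$. In the phase plane of (2.7), the first limit leaves the upper saddle and the second enters the lower saddle. If the two points separated without bound, both limits would connect to the middle root $u_0$ of $f=\bar v$. Multiplying (2.7) by $U'$ and integrating would then give both $c>0$ and $c<0$.

Thus $u$ converges locally to the monotone Nagumo front [8], whose speed is

$$c=-3u_0/\sqrt2. \tag{2.8}$$

For small $\eta$ we conclude that $|c|<2$, that $u'$ is bounded away from zero where $|u|\le u_*$, and that

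$$f'(u)\le-p<0\quad\text{for }|x|\ge x_0, \tag{2.9}$$

with $p$ and $x_0$ depending only on $\beta$.

## 2.3 The linearized problem

Fix $\alpha_0$ so that $4\alpha_0^2+2c_*\alpha_0\le p/2$. We study

$$M(z)\phi=w\phi,\qquad M(z)=N-\gamma K_z,\qquad N=\partial^2+c\partial+f'(u). \tag{2.10}$$

This is a system of ordinary differential equations for $\phi$ and $\psi=K_z\phi$. Until Section 5 we write $\langle\phi,\psi\rangle=\int\phi\psi$.

**Location of the spectrum.** Let $\operatorname{Re}w\ge0$ and $\operatorname{Re}z\ge0$. At the end states, $w-M(z)$ multiplies $e^{\xi x}$ by

$$\big(w-f'(u_\pm)-c\xi-\xi^2\big)+\gamma(1+z-s\xi-m\xi^2)^{-1}.$$

This has positive real part for $-\alpha\le\operatorname{Re}\xi\le0$. By the standard theory of asymptotically constant systems [9], $w-M(z)$ is Fredholm of index zero on $L^2$. Moreover its eigenfunctions and generalized eigenfunctions in $L^2$ and in $Y$ coincide.

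Suppose that $\phi$ solves (2.10) with $\|\phi\|_2=1$. Since $\operatorname{Re}\int\bar\phi K_z\phi\ge0$,

$$\operatorname{Re}w+\|\phi'\|_2^2+p\le(1+p)\int_{-x_0}^{x_0}|\phi|^2 .$$

So $\phi$ is bounded in $H^1$ and has a nonzero weak limit, and $w$ is bounded. Also $|\gamma K_z\phi|\le\gamma K|\phi|\lesssim\gamma/\sqrt\sigma\to0$. The limit is thus an eigenfunction of the Nagumo linearization. The only spectrum of that operator in $\operatorname{Re}w\ge0$ is the simple isolated eigenvalue $0$, with eigenfunction $-U'>0$. Hence $w\to0$, uniformly in $z$.

**The scalar resolvent.** Replace $f'(u)$ in $N$ by $\min(f'(u),-p)$. For $\operatorname{Re}w\ge-p/2$, comparison bounds the resolvent kernel of this operator by $O(e^{-2\alpha_0|x-x'|})$. By (2.9), the resolvent identity reduces the inversion of $w-N$ to an integral equation on $[-x_0,x_0]$. Its kernel converges uniformly to that of the Nagumo problem. In a fixed disk about $w=0$ we therefore have

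$$(w-N)^{-1}=\frac{e\,\langle e^*,\cdot\rangle}{w-w_0}+S(w),\qquad w_0\to0,\quad\langle e^*,e\rangle=1 .$$

The operator $S(w)$ is analytic, with kernel $O(e^{-2\alpha_0|x-x'|})$. The functions $e,e^*$ are $O(e^{-2\alpha_0|x|})$ and converge locally uniformly to positive limits. By the maximum principle they are positive everywhere.

**Replacing $S(0)$ by a potential.** For a bounded function $\Theta(x)\ge0$, let $G_z=(K_z^{-1}+\gamma\Theta)^{-1}$. This is the Laplace transform of a positive semigroup dominated by the one with $\Theta=0$. Since also $G_z=K_z(1-\gamma\Theta G_z)$, it obeys (2.4). We claim that a uniformly bounded $\Theta$ can be chosen with

$$\|\gamma(S(0)-\Theta)G_z\|_Y\to0\quad\text{uniformly for }\operatorname{Re}z\ge-\omega/2. \tag{2.11}$$

If $\gamma/\omega\to0$, take $\Theta=0$. Otherwise we may assume $\gamma\asymp\omega\asymp1$. Then $\sigma\to\infty$, $m\asymp\sigma^2$ and $\alpha\asymp1/\sigma$.

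In this case let $\Theta_0=S(0)1$. The kernel bound gives $\|(S(0)-\Theta_0)\psi\|_Y\lesssim\|\psi'\|_Y$. The function $-N\Theta_0=1-e\langle e^*,1\rangle$ is positive outside a fixed interval. By the maximum principle, the negative part of $\Theta_0$ is $O(e^{-2\alpha_0|x|})$. With $\Theta=\max(\Theta_0,0)$ we get

$$\|(S(0)-\Theta)\psi\|_Y\lesssim\|\psi'\|_Y+\sup|e^{\alpha x}\psi| .$$

By (2.4), the norm in (2.11) is $O(1/\sigma)$.

**Reduction to one equation.** Put $t=\langle e^*,\phi\rangle$. Problem (2.10) in $Y$ is equivalent to

$$\phi=te-\gamma S(w)\psi,\qquad (K_z^{-1}+\gamma S(w))\psi=te,\qquad (w-w_0)t=-\gamma\langle e^*,\psi\rangle .$$

For $w$ in a small fixed disk, (2.11) lets us solve the middle equation by a Neumann series. What remains is

$$w=w_0-\gamma P(w,z),\qquad P=\big\langle e^*,G_z[1+\gamma(S(w)-\Theta)G_z]^{-1}e\big\rangle. \tag{2.12}$$

The eliminations are invertible and analytic in $w$, so they preserve algebraic multiplicity.

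The functional $\langle e^*,G_z\,\cdot\rangle$ has norm $O(1/\sigma)$ on $Y$. For $\ell\le1$ this is the first bound in (2.4), and for $\ell\ge1$ it is the second. Hence

$$P=P_0(z)+\sigma^{-1}\big(o(1)+O(|w|)\big),\qquad P_0(z)=\langle e^*,G_ze\rangle=O(1/\sigma).$$

By Rouché's theorem, (2.12) has exactly one root $w=W(z)$ in the disk, and it is simple. The function $W$ is analytic and uniformly $o(1)$ on $\operatorname{Re}z>-\omega/2$, and it is real for real $z$.

We have shown that, for $\operatorname{Re}w\ge0$ and $\operatorname{Re}z\ge0$, the operator $w-M(z)$ fails to be invertible on $L^2$ exactly when $w=W(z)$. Since $M(0)u'=0$, we have $W(0)=0$, and this eigenvalue of $M(0)$ is algebraically simple.

Subtracting (2.12) at $z=0$ gives $W(z)=\gamma(P_0(0)-P_0(z))+o(\gamma/\sigma)$. The error is analytic and vanishes at $z=0$. Dividing by $z$, and using the maximum principle in $|z|\le\omega/4$, we obtain

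$$\frac{W(z)}z=\gamma\Big[\frac{P_0(0)-P_0(z)}z+o(h)\Big]\quad\text{uniformly for }\operatorname{Re}z>-\omega/2. \tag{2.13}$$

## 2.4 The speed relation

Fix $s,m$ and replace $(\gamma,b)$ by $(\tau\gamma,\tau b)$, $0\le\tau\le1$. This preserves (2.2). After subtraction of a smooth profile with the correct end values, Section 2.2 shows that the simple solutions form a compact set of triples $(\tau,u,c)$ in $[0,1]\times H^2\times\mathbb R$.

The linearization of (2.1) is $(\phi,\dot c)\mapsto M(0)\phi+\dot cu'$, with $\phi(0)=0$. It is invertible because $0$ is a simple eigenvalue and $u'(0)\ne0$. Simplicity and $|c|<2$ are open conditions, so the number of solutions does not depend on $\tau$. At $\tau=0$ there is exactly one, namely $u=-\tanh(x/\sqrt2)$, $c=0$.

Each $s$ therefore determines one simple solution, with an analytic speed $c=C(s)$. The function $C$ depends only on $a_0$, $a_1$ and $\epsilon/\delta$. The simple fronts of (1.1) correspond exactly to the roots of

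$$C(s)=rs. \tag{2.14}$$

Differentiating (2.1) in $s$, and (2.10) in $z$ along $w=W(z)$, gives

$$M(0)\,\partial_su=\gamma K^2u'-C'(s)u',\qquad M(0)\,\partial_z\phi=W'(0)u'-\gamma K^2u'. \tag{2.15}$$

Since $u'$ is not in the range of $M(0)$, adding these equations shows that $C'(s)=W'(0)$.

# 3 Transverse Instability

## 3.1 Arbitrary wavenumbers

Let $L_k$ be the linearization of (1.1) about a front, for perturbations with transverse wavenumber $k$. We call the front *stable* if no $L_k$ has spectrum in $\operatorname{Re}\lambda\ge0$, apart from $\lambda=0$ at $k=0$. We call it *unstable* if some $L_k$ has a positive eigenvalue.

Eliminating the inhibitor gives (2.10) with $w=\lambda+k^2$ and $z=(\lambda+\delta k^2)/r$. The spectrum in $\operatorname{Re}\lambda\ge0$ thus consists exactly of the roots of

$$\lambda+k^2=W\Big(\frac{\lambda+\delta k^2}r\Big). \tag{3.1}$$

All wavenumbers are controlled by the inequality

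$$|W(z)|<W'(0)\,|z|\qquad(\operatorname{Re}z\ge0,\ z\ne0). \tag{3.2}$$

To prove it, use positivity to write $P_0(z)=\int_0^\infty e^{-zt}j(t)\,dt$ with $j\ge0$. Put $\rho(\tau)=\sigma\int_{\tau/\omega}^\infty j\,dt$. Then (2.13) becomes

$$F(\zeta):=\frac{W(\omega\zeta)}{\gamma h\omega\zeta}=\int_0^\infty e^{-\zeta\tau}\rho(\tau)\,d\tau+o(1).$$

The function $\rho$ is nonincreasing, and $0\le\rho\le\sigma P_0(-\omega/2)e^{-\tau/2}\lesssim e^{-\tau/2}$. Moreover

$$\int_0^\infty\rho\,d\tau=\langle e^*,G_0^2e\rangle/h\gtrsim1.$$

For $\Theta=0$ this follows from (2.5). In the other case $G_0\ge K_{z_1}$ with $z_1=\gamma\sup\Theta$, and (2.5) applies with $s$ and $m$ divided by $1+z_1$.

By Helly's theorem and dominated convergence, $F$ converges uniformly on $\operatorname{Re}\zeta\ge-1/4$ to the Laplace transform $F_\infty$ of a nonzero nonnegative function. Up to a constant, $F_\infty(iy)$ is the characteristic function of a probability density. So $|F_\infty(iy)|^2$ has a strict, nondegenerate global maximum at $y=0$ and tends to zero at infinity.

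The function $|F(iy)|^2$ is even. It converges uniformly, and in $C^2$ near $0$. Hence eventually $|F(iy)|<F(0)$ for all $y\ne0$. Since $F$ is bounded, the maximum principle extends this to the half-plane, which proves (3.2).

Now set $g=C'(s)/r=W'(0)/r>0$, and suppose that (1.3) holds. A root of (3.1) with $\operatorname{Re}\lambda\ge0$ and $(\lambda,k)\ne(0,0)$ would satisfy

$$|\lambda+k^2|<|g\lambda+\delta gk^2|\le|\lambda+k^2|,$$

which is impossible.

Conversely, the left side of (3.1) exceeds the right side for large real $\lambda$. If $g>1$, the order is reversed at $k=0$ and small $\lambda>0$. If $\delta g>1$, it is reversed at $\lambda=0$ and small $k\neq0$. In both cases there is a positive root.

By (2.15), a generalized eigenvector of $L_0$ at zero would put $(1-g)u'$ in the range of $M(0)$. For $g\ne1$ the translation eigenvalue is therefore simple. It continues as

$$\lambda=-dk^2+O(k^4),\qquad d=\frac{1-\delta g}{1-g}. \tag{3.3}$$

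We have proved the following.

**Theorem 1.** *For each $\beta<2/3$ there is $\eta>0$ with the following property. Suppose that $(1+\sqrt3|a_0|)/a_1\le\beta$ and $\min(1/a_1,\epsilon/\delta)\le\eta$. Then the simple fronts of (1.1) correspond one-to-one to the roots of (2.14), where $C$ is analytic, increasing and bounded. A front is stable if $g=C'(s)/r$ satisfies $g\le1$ and $\delta g\le1$. Otherwise it is unstable.*

When both inequalities are strict, nonlinear stability follows from a theorem of de Rijk and van Winden [7, Corollary 1.5]. They assume that $0$ is a simple eigenvalue of $L_0$ and that, for some $\theta>0$, the rest of its spectrum lies in $\operatorname{Re}\lambda\le-\theta$ and the spectrum of $L_k$ lies in $\operatorname{Re}\lambda\le-\theta\min(1,k^2)$. They conclude, in every dimension at least two, that small bounded uniformly continuous perturbations stay within a constant multiple of their initial supremum norm.

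Here these hypotheses follow from (3.3) for small $k$, from an energy estimate for large $k$, and from Theorem 1 and compactness in between.

## 3.2 Fast Bloch fronts

The threshold $\delta g=1$ can be evaluated without linearizing the nullcline. Fix bistable $a_0,a_1$ with $f(u_-)<0$. Let $u_0<0$ be the middle root of $f(u)=f(u_-)$, and put $c_0=-3u_0/\sqrt2$. Let $\epsilon\to0$ with $\epsilon\delta^2$ fixed.

For $rs\in[c_0/2,2]$ we have $\ell\sim s$, $\ell_-\to\infty$ and $\omega\asymp s^2/m\to\infty$. The inequality $\Lambda(x_0)\le0$ gives $y_2(x_0)^2=O(1/(\gamma s)+m/s^2)\to0$. Hence $\bar v=f(u_-)$ and $C(s)\to c_0$. In particular (2.14) has a root with $c\to c_0$.

Here $\Theta=0$, and $\Gamma_2(y)=2m/\ell^3+O(|y|/\ell^2)$. So (2.13) gives

$$\delta g=mW'(0)\to\frac{2\epsilon\delta^2}{c_0^3}\,\lim\Big(\int e\int e^*\Big).$$

Differentiate (2.7) in $\bar v$ and pair with the adjoint eigenfunction. This shows that the last limit equals $|dc/d\bar v|$ times the distance between the outer roots. By (2.8) the first factor is $3/[\sqrt2(1-3u_0^2)]$. The second is $\sqrt{4-3u_0^2}$. Since $g\to0$, we obtain:

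**Corollary.** *For small $\epsilon$ this front is stable if $\epsilon\delta^2<\Xi$ and unstable if $\epsilon\delta^2>\Xi$, where*

$$\Xi=\frac{9|u_0|^3(1-3u_0^2)}{4\sqrt{4-3u_0^2}}. \tag{3.4}$$

For $a_0=0$ and $a_1\to\infty$, $\Xi\sim9/(8a_1^3)$, in agreement with [1]. For $a_0=0$ and $a_1=2$ we have $|u_0|=(\sqrt{10}-\sqrt2)/4$ and $\Xi\approx0.0433$, whereas the formula of [1] gives $0.072$.

# 4 The NIB Bifurcation

We now count the roots of (2.14) when $\nu=\gamma+|b|$ is small. The parameters $\epsilon$ and $\delta$ are arbitrary.

Let $U=-\tanh(x/\sqrt2)$, $L=\partial^2+f'(U)$ and $e_0=-U'/\|U'\|_2$. With $u=U+\tilde u$, equations (2.1) become

$$L\tilde u+cU'=\gamma K(U+\tilde u)-b-c\tilde u'+3U\tilde u^2+\tilde u^3,\qquad \tilde u(0)=0. \tag{4.1}$$

The left side is an isomorphism from such pairs $(\tilde u,c)\in C_b^2\times\mathbb R$ onto $C_b$. Contraction gives a solution of size $O(\nu)$, uniformly in $s$ and $m$. By (2.6) it has the correct limits, so it is the simple solution of Section 2.

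At $s=0$ its speed is odd in $b$. Pairing (4.1) with $U'$ then gives $C(0)=(3b/\sqrt2)(1+O(\nu))$.

Put $Q=C'/\gamma$ and

$$H(s)=\langle e_0,K^2e_0\rangle=\frac{3\pi}{2\sqrt2}\int_{\mathbb R}\frac{\xi^2\,d\xi}{\sinh^2(\pi\xi/\sqrt2)\,(1-is\xi+m\xi^2)^2}. \tag{4.2}$$

The function $H$ is even, and $H\asymp h$ by (2.4) and (2.5). We claim that

$$|\partial_s^i(Q-H)|\lesssim\nu h/\sigma^i\quad(i=0,1,2),\qquad |H'''|\lesssim h/\sigma^3. \tag{4.3}$$

Suppose first that $\ell\le1$, so that $h\asymp\sigma\asymp1$. The operator $\partial_s^iK=i!\,\partial^iK^{i+1}$ maps $C_b^{n+i}$ to $C_b^n$ with norm at most $i!$. Repeated differentiation of (4.1), in $x$ and in the parameters, therefore bounds every derivative of $C$ in $(s,\gamma,b)$ uniformly in $m$. Now $C'=0$ at $\gamma=0$, and $\partial_\gamma C'=H$ at $\gamma=b=0$. Taylor's theorem gives (4.3).

Suppose next that $\ell\ge1$, and freeze the weight $\alpha$ at the given $s$. By (2.3), $\|\partial K\|\lesssim1/\ell$ on $C_b$ and on $Y$. So $K(s')=K[1-(s'-s)\partial K]^{-1}$ is analytic in a complex disk about $s$ of radius $\asymp\sigma$. In this disk (4.1) is still solved by contraction, and (2.4) gives $\sup|e^{\alpha x}K(s')^2\psi|\lesssim h\|\psi\|_Y$.

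The operator $M(0)$ is a relatively bounded $O(\nu)$ perturbation of $L$. It and its transpose have eigenfunctions $\phi,\phi^*=e_0+O(\nu)$, analytic in $s'$, in $W^{2,1}$ with weights $e^{\alpha x}$ and $e^{-\alpha x}$. Throughout the disk,

$$\frac{\langle\phi^*,K(s')^2\phi\rangle}{\langle\phi^*,\phi\rangle}=H(s')+O(\nu h),\qquad H(s')=O(h).$$

For real $s'$ near $s$, $\phi$ is proportional to $u'$, and by (2.15) the quotient equals $Q(s')$. Cauchy's estimates give (4.3).

It remains to find the shape of $H$. The autocorrelation $R(y)=\int e_0(x)e_0(x+y)\,dx$ is even and has $R''(0)<0$. Because $e_0$ is even and decreases on $x>0$, we have $R'<0$ for $y>0$. From (2.3),

$$-H'(s)=2\int_0^\infty|R'(y)|\,(1-e^{-sy/m})\,\Gamma_3(y)\,dy\gtrsim\frac{hs}{\sigma^2}\qquad(s\ge0). \tag{4.4}$$

To check the inequality for $\ell\ge1$, integrate over $[1/2,1]$. There $\Gamma_3\gtrsim(1+\ell_-)^2/\ell^3$ and $(1+\ell_-)(1-e^{-sy/m})\gtrsim s/\ell$. For $\ell\le1$, integrate over $[\ell/2,\ell]$. There the three factors are bounded below by multiples of $\ell$, $s/\ell$ and $1/\ell$.

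In particular $-H''(0)\gtrsim h/\sigma^2$. For a small fixed $\theta$, the quantities $h$ and $\sigma$ are comparable to their values at $s=0$ on the interval $|s|\le\theta\sigma$. By (4.3), $Q''<0$ on this interval when $\theta$ and $\nu$ are small. Outside it, (4.3) and (4.4) give $sQ'<0$ once $\nu\ll\theta$.

Thus $C'$ has exactly one critical point, a nondegenerate maximum. A line meets the graph of such a function $C$ at most three times. For $b=0$ the function $C$ is odd and is strictly concave for $s>0$. This proves:

**Theorem 2.** *There is $\nu_*>0$ such that, if $\nu=(1+|a_0|)/a_1\le\nu_*$, the following holds for all $\epsilon,\delta>0$. The speed function is*

$$C(s)=\frac{3b}{\sqrt2}\,(1+O(\nu))+\gamma\,(1+O(\nu))\int_0^sH . \tag{4.5}$$

*There are one, two or three simple fronts. When there are three, the outer two have $g<1$ and the middle one has $g>1$. For $a_0=0$ there is exactly one pair of Bloch fronts if $r<C'(0)$, and none otherwise. The NIB line then satisfies $\epsilon a_1^2=H(0)(1+O(\nu))$.*

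For $a_0=0$ the whole stability diagram can now be read along the rays on which $\delta/\epsilon$ is constant. As $\epsilon$ decreases from the NIB line to zero, $|s|$ increases from $0$ to $\infty$ on the Bloch branches, and $\delta g=mC'(s)$ decreases strictly to zero. If $mC'(0)\le1$, all Bloch fronts on the ray are stable. If $mC'(0)>1$, they are born unstable and become stable at exactly one value of $\epsilon$.

Since $\int R=3\sqrt2$, we have $H=6\sqrt2\,m\ell^{-3}(1+O(1/\ell_-))$. For $\ell_-\gg1$, equations (2.14) and (4.5) therefore reproduce (1.2) at leading order in $\nu$. In the opposite limit $m\to0$ we have $H(0)\to1$, in agreement with the threshold $\epsilon=1/a_1^2$ known for $\delta=0$ [10]. Formula (4.2) covers the whole range between these limits.

# 5 Ising Fronts Without a Small Parameter

Let $b=c=s=0$, $\gamma\le1/2$ and $m>0$. Put $\bar u=u_+=\sqrt{1-\gamma}$. We reflect $x$, so that the front rises from $-\bar u$ to $\bar u$.

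## 5.1 Existence and uniqueness

The maximum principle gives $u^2\le1+\gamma\le4\bar u^2$, and hence $|3\bar u^2u-u^3|\le2\bar u^3$. With $\bar p=2-3\gamma$, equations (2.1) combine into

$$\big[(\bar p-\partial^2)(1-m\partial^2)+\gamma\big]V=3\bar u^2u-u^3 .$$

The Green's function $T$ of this operator has integral $1/(2\bar u^2)$. It is positive if the characteristic roots are real. Otherwise the roots are $\pm\varrho e^{\pm i\theta}$, with

$$\cos2\theta=\frac{\bar p+1/m}{2\sqrt{(\bar p+\gamma)/m}}\ge\sqrt{\frac{\bar p}{\bar p+\gamma}}\ge\frac1{\sqrt2},$$

and $T$ is proportional to $e^{-\varrho|x|\cos\theta}\sin(\varrho|x|\sin\theta+\theta)$. Integrating between successive zeros and using $\theta\le\pi/8$, we find

$$\frac{\int|T|}{\int T}=1+\frac{e^{\theta\cot\theta}}{\cos\theta\,(e^{\pi\cot\theta}-1)}<1+\frac{2.72}{0.92\cdot1800}<1.002 .$$

Thus $|V|\le1.002\,\bar u$.

Put $t_0=0.99$. For $1/\sqrt3\le u\le t_0\bar u$,

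$$f(u)\ge f(t_0\bar u)\ge\gamma\bar u(2t_0-t_0^3)>1.009\,\gamma\bar u>\gamma|V| .$$

As in Section 2.2, a simple front therefore has $u'>0$ wherever $|u|\le t_0\bar u$. At such a point $x$, all values of $u$ to the right exceed $u(x)$, and all values to the left are smaller.

The first integral of (2.1) can be written as

$$u'^2=\tfrac12(u^2-\bar u^2)^2+\gamma(V^+-u)(u-V^-), \tag{5.1}$$

where

$$V^\pm=V\pm\sqrt m\,V'=\int_0^\infty e^{-\tau}u(x\pm\sqrt m\,\tau)\,d\tau .$$

The last term of (5.1) is positive at the points just considered. There $u'\ge(\bar u^2-u^2)/\sqrt2$, and so

$$|u|\ge t_0|\bar U|\ \text{ on }\mathbb R,\qquad \bar U=\bar u\tanh(\bar ux/\sqrt2). \tag{5.2}$$

On a half-line with a Dirichlet condition, $-\partial^2+3\bar U^2-\bar u^2$ has ground state $\bar U\operatorname{sech}(\bar ux/\sqrt2)$, with eigenvalue $3\bar u^2/2$. Also $3t_0^2\bar U^2\ge3\bar U^2-0.06\,\bar u^2$. For $\chi\in H^1$ with $\chi(0)=0$ it follows that

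$$\int|\chi'|^2+(3t_0^2\bar U^2-1)|\chi|^2\ge A_1\int|\chi|^2,\qquad A_1=1.44-2.44\gamma\ge0.22. \tag{5.3}$$

The difference $\chi$ of two simple fronts $u_1,u_2$ vanishes at $0$ and solves

$$-\chi''+(u_1^2+u_1u_2+u_2^2-1)\chi+\gamma K\chi=0 .$$

By (5.2), (5.3) and $K\ge0$, it is zero. So the front is unique, and hence odd.

For existence, continue in $\gamma$ from $\tanh(x/\sqrt2)$ at $\gamma=0$. By (5.3) the linearization is invertible on odd functions, so the set of $\gamma$ reached is open. The lower bound on $u'$, together with (5.2) and (2.6), shows that it is closed. The implicit function theorem also gives smooth dependence on $m$.

## 5.2 Stability

Let $A=-\partial^2+3u^2-1$, $D=r-\delta\partial^2$ and $B=\epsilon D^{-1}=\gamma K$. We now use the Hermitian product of $L^2$. After the perturbation of $V$ is multiplied by $\sqrt{\gamma/r}$, the eigenvalue problem reads

$$(A+w)\phi=-\sqrt\epsilon\,\psi,\qquad (D+\zeta)\psi=\sqrt\epsilon\,\phi,\qquad w=\lambda+k^2,\quad\zeta=\lambda+\delta k^2. \tag{5.4}$$

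The essential spectrum is stable, by the end-state calculation of Section 2.3 with $\operatorname{Re}\xi=0$. Let $(\phi_0,\psi_0)$ be the translation mode with $\|\phi_0\|=1$, and put

$$g=\|\psi_0\|^2=\frac{n(m)}\delta,\qquad n(m)=\gamma m\,\frac{\int V'^2}{\int u'^2}. \tag{5.5}$$

By (2.15), this agrees with the earlier definition of $g$.

We first show that $A$ is positive on the orthogonal complement of $\phi_0$. We have $A\phi_0=-B\phi_0$ and $0\le B\le\gamma$. Put $B_0=\langle B\phi_0,\phi_0\rangle$, and let $\chi\perp\phi_0$ be a unit vector. Then $|\langle A\phi_0,\chi\rangle|^2\le B_0(\gamma-B_0)$.

The span of $\phi_0$ and $\chi$ contains a nonzero function vanishing at $0$. By (5.3), the form of $A-A_1$ is not negative definite on this span. It is negative at $\phi_0$, so its determinant is nonpositive. Maximizing over $B_0$ gives

$$\langle A\chi,\chi\rangle\ge A_1-\frac{B_0(\gamma-B_0)}{A_1+B_0}\ge A_2:=2\sqrt{A_1(A_1+\gamma)}-A_1-\gamma. \tag{5.6}$$

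Since $3A_1>\gamma$, we have $A_2>0$. If $\gamma\le2/5$, then $3A_1^2\ge4\gamma^2$, which gives $A_2\ge\gamma$.

Assume (1.3). Suppose that (5.4) has a nonzero solution with $\operatorname{Re}\lambda\ge0$ and $(\lambda,k)\ne(0,0)$. Write $w=X+iy$ and $\zeta=Z+iy$, and note that neither is zero. Choose the phase so that $t=\langle\phi,\phi_0\rangle\ge0$. Set $\chi=\phi-t\phi_0$ and $\xi=\psi-t\psi_0$. Then

$$A\chi+\sqrt\epsilon\,\xi=-w\phi,\qquad D\xi-\sqrt\epsilon\,\chi=-\zeta\psi, \tag{5.7}$$

so $(\chi,\xi)\ne0$. Pairing the two equations with $\phi_0$ and $\psi_0$ gives equal left sides. Hence

$$wt=\zeta\langle\psi,\psi_0\rangle. \tag{5.8}$$

Pairing them with $\chi$ and $\xi$, adding real parts and using (5.8) gives

$$0<\langle A\chi,\chi\rangle+\langle D\xi,\xi\rangle=X(t^2-\|\chi\|^2)-Z\|\psi\|^2 .$$

By (5.8), $|w|^2t^2\le g|\zeta|^2\|\psi\|^2$. Therefore $gX|\zeta|^2>Z|w|^2$, that is,

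$$XZ(gZ-X)+y^2(gX-Z)>0 .$$

Condition (1.3) implies $gZ\le X$. So $y\ne0$ and $X>Z$. This is already a contradiction if $k=0$ or $\delta\ge1$.

In the remaining case, pair (5.4) with $\phi$ and $\psi$ and take imaginary parts. This gives $\|\phi\|=\|\psi\|$. The second equation of (5.4) then yields $\sqrt\epsilon>r=\epsilon/\gamma$, so $\sqrt\epsilon<\gamma$. Since $\operatorname{Re}(w/\zeta)\ge1$, equation (5.8) gives

$$\|\xi\|^2=\|\chi\|^2+t^2\big(1+g-2\operatorname{Re}(w/\zeta)\big)\le\|\chi\|^2 .$$

In particular $\chi\ne0$. Pairing the first equation of (5.7) with $\chi$ now gives $A_2\le\sqrt\epsilon<\gamma$. This is a contradiction when $\gamma\le2/5$.

Conversely, for real $\lambda\ge0$ consider the self-adjoint operator $A+w+\epsilon(D+\zeta)^{-1}$. Its essential spectrum is positive, and the whole operator is positive for large $\lambda$. Its quadratic form at $\phi_0$ equals $(1-g)\lambda+(1-\delta g)k^2+O(\zeta^2)$. If (1.3) fails, this is negative for suitable small $\lambda$ and $k$. The lowest eigenvalue then crosses zero at some $\lambda>0$, and the front is unstable.

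By (5.6) the kernel of $L_0$ is one-dimensional. Pairing with the adjoint null vector $(\phi_0,-\psi_0)$ shows that zero is a simple eigenvalue when $g\ne1$, and gives (3.3) again.

## 5.3 The two instability lines

The front is a critical point of

$$J=\int\Big[\tfrac12u'^2+\tfrac14(u^2-\bar u^2)^2-\tfrac\gamma2\big((V-u)^2+mV'^2\big)\Big]dx .$$

By (5.1) and stationarity, its energy satisfies

$$J=(1-n(m))\int u'^2,\qquad \frac{dJ}{dm}=-\frac\gamma2\int V'^2<0 .$$

For $m\le1/\gamma$ we have $J>0$, because $\|V'\|<\|u'\|$.

On odd functions $K$ preserves positivity for $x>0$. So (5.2) bounds $V(\sqrt m)$ away from zero as $m\to\infty$. Hence $\int V'^2\gtrsim m^{-1/2}$ and $J\to-\infty$. The energy therefore changes sign exactly once, and we have proved:

**Theorem 3.** *Let $a_0=0$, $a_1\ge2$ and $\epsilon,\delta>0$. There is exactly one simple stationary front. It is unstable if $n(m)>\min(1,\delta)$. If $n(m)\le\min(1,\delta)$, it is stable in one dimension, and it is stable at all wavenumbers provided that $a_1\ge5/2$ or $\delta\ge1$. There is a unique $m_*>a_1$, depending only on $a_1$, such that $n(m)-1$ has the sign of $m-m_*$.*

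The long-wave boundary $\delta g=1$ is thus the ray $\delta=a_1m_*\epsilon$, on which the front energy vanishes. The NIB line $g=1$ is the curve $\delta=n(m)$, $\epsilon=\gamma n(m)/m$. The two meet once, at $\delta=1$. For large $a_1$, Section 4 gives $m_*=\tfrac89a_1^2(1+O(1/a_1))$, which is the line of [1].

In the stable cases of Theorem 3, strict inequality gives nonlinear stability as in Section 3.1.

# 6 Conclusion

Treating $s$ as a free parameter is a variant of the rescaling that Hagberg and Meron [1] applied to curved fronts. Their quasi-steady equations for normal velocity $c_r$ and curvature $\kappa$ are (2.1) with $c=c_r+\kappa$ and $s=(c_r+\delta\kappa)/r$. Their velocity-curvature relation is therefore an approximation of $c_r+\kappa=C((c_r+\delta\kappa)/r)$. Theorem 1 shows that the slope of $C$ at the planar front decides stability even at wavelengths where the quasi-steady description fails.

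Ikeda, Mimura and Nishiura [2] constructed the front branches in the singular limit with $\epsilon\delta$ fixed, and Nishiura *et al.* [3] determined their one-dimensional stability. Splitting off the principal eigenfunction of $N$ in Section 2.3 is the idea of their singular limit eigenvalue method. In that scaling $\delta\to\infty$, and fronts are unstable in wide channels, as Taniguchi and Nishiura proved [4, 5]. Transverse instabilities of sharp-interface models were studied by Ohta, Mimura and Kobayashi [11] and by Chen, Choi and Fusco [12]. Carter *et al.* [6] computed the long-wave coefficient for general kinetics, assuming one-dimensional stability. The additions here are the estimates uniform in $s$ and $m$, which reach the boundary between stable and unstable fronts, and inequality (3.2), which excludes every other instability.

Chen, Kung and Morita [13] obtained stationary fronts by minimization when, in the present notation, $m<a_1$. The stability results of Chen and Séré [14] require in addition $\epsilon a_1^2>1$. These conditions stop short of both instability lines, which Theorem 3 crosses. The relation between the translation mode and its adjoint, which locates the drift bifurcation at $g=1$, is known from the work of Bode [15] and Yanagida [16]. Section 5 shows that the conditions obtained from it are also sufficient for stability.

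The results have several limits. The constants $\eta$ and $\nu_*$ are not explicit, and the bound of three fronts is proved only for weak coupling. Oscillatory transverse modes of the Ising front are not excluded when $2\le a_1<5/2$ and $\delta<1$. Fronts with several interfaces, and the patterns that develop beyond the two instabilities, are not treated.
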